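\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts,latexsym,times}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newcommand{\head}[1]{\par\vspace{2ex}\noindent{\bf #1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}

\begin{document}

\title{{\bf THE EXACT TOTAL CYCLICITY OF THE TWO NESTS INSIDE THE SYMMETRIC 8-LOOP}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Iliev, Li and Yu proved that a cubic perturbation of the symmetric 8-loop Hamiltonian, linear in the
small parameter, produces at most nine limit cycles from the two inner period annuli. We show that the
exact number is six, even if the cycles born at the centers and at the two homoclinic loops are included.
We also find all distributions of the cycles between the two nests. The maximal ones are $5+0$, $4+2$,
$3+3$, $2+4$ and $0+5$.

For the proof we join the two nests into one vibrating string, whose eigenfunctions are derivatives of
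Abelian integrals, and establish Sturm's theorem for it. Finally, we show that linearity in the small
parameter is essential: cubic perturbations depending polynomially on it can have $4+4$ limit cycles,
or six in one nest.
\end{abstract}

\section{Introduction.}

The Hamiltonian
\begin{equation}\label{H}
H(x,y)=\frac12y^2-\frac12x^2+\frac14x^4
\end{equation}
has two centers $C=(1,0)$, $C^*=(-1,0)$, each enclosed by one half of the eight-loop $\{H=0\}$. For
$h\in\Sigma=(-\frac14,0)$ the level $\{H=h\}$ consists of an oval $\delta(h)$ around $C$ and an oval
$\delta^*(h)$ around $C^*$. We ask how many limit cycles can appear simultaneously in these two nests in
the system
\begin{equation}\label{sys}
\begin{array}{l}\dot x=H_y+\varepsilon f(x,y),\\ \dot y=-H_x+\varepsilon g(x,y),\end{array}
\end{equation}
where $f,g$ are real polynomials of degree at most three. Except in Theorem 3, they do not depend on
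$\varepsilon$.

Fix a closed disc $D$ containing the eight-loop in its interior. For small $\varepsilon$ the system has
three singular points in $D$. Let $m$ (respectively $m^*$) be the number of limit cycles in $D$ which
surround the singular point near $C$ (respectively $C^*$) and no other one. We call the ordered pair
$(m,m^*)$ the {\it distribution}. Cycles surrounding all three singular points are not considered here.

Orient the ovals along the flow and put $I_k(h)=\int_{\delta(h)}x^ky\,dx>0$. Let $\V$ be the space of the
functions $M$ below, with the involution $M\mapsto M^*$:
\begin{equation}\label{V}
\begin{array}{l}
M(h)=(\alpha_0+\alpha_1h)I_0+(\beta_0+\beta_1h)I_1+(\gamma_0+\gamma_1h)I_2,\\[2mm]
M^*(h)=(\alpha_0+\alpha_1h)I_0-(\beta_0+\beta_1h)I_1+(\gamma_0+\gamma_1h)I_2.
\end{array}
\end{equation}
Write the displacement maps of the two nests as $\sum\varepsilon^kM_k(h)$ and
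$\sum\varepsilon^kM_k^*(h)$. Our starting point is the following result of Iliev, Li and Yu.

\head{Theorem A} (\cite[Theorem 1, Propositions 1--4]{ILY}). {\it Either system $(\ref{sys})$ has centers
near $C$ and $C^*$ for all small $\varepsilon$, or the first non-zero pair $(M_k,M_k^*)$ has $k\le4$ and is
of the form $(\ref{V})$. Every pair $(\ref{V})$ equals $(M_2,M_2^*)$ for some perturbation with
$M_1=M_1^*=0$.}

\vspace{2ex}
From this they deduced that each open annulus has cyclicity five and that the two together produce at
most nine limit cycles. They also obtained the distributions $(5,0)$, $(4,1)$ and $(3,3)$ with cycles of
small amplitude \cite[Theorems 2--4]{ILY}. Thus the total cyclicity was known to lie between six and
nine, and we are not aware of any later improvement. A special family of cubic perturbations of
(\ref{H}) had been analysed to all orders in \cite{IP,LMR}; see \cite{GGB} for its cycles near the whole
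eight-loop. The first two Melnikov functions of general cubic families are the subject of \cite{BGG}.
For non-symmetric eight-loops, each annulus is estimated separately in \cite{GI}.

Our main result closes the gap.

\head{Theorem 1.} (i) {\it For any cubic $f,g$ and all sufficiently small $\varepsilon$, system
$(\ref{sys})$ satisfies $m+m^*\le6$. More precisely, $(m,m^*)$ is bounded componentwise by one of}
\begin{equation}\label{list}
(5,0),\quad(4,2),\quad(3,3),\quad(2,4),\quad(0,5).
\end{equation}

\noindent
(ii) {\it Every pair of non-negative integers bounded by one of the pairs $(\ref{list})$ is, for suitable
$f,g$ and all small $\varepsilon\ne0$, the distribution of $(\ref{sys})$, and the cycles are hyperbolic.}

\vspace{2ex}
In particular the distributions $(5,4)$, $(5,3)$, $(4,4)$ and $(4,3)$, which the estimates of \cite{ILY}
allow, never occur, and neither does $(5,1)$. The cycles in (i) may tend to a center or to a homoclinic
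loop. Those which stay in a compact subset of $\{H<0\}$ may be counted with multiplicities.

Theorem 1 rests on a count of zeros which includes both ends of $\Sigma$. We use the variables
$t=1+4h\in(0,1)$ and $z=1-t$. Let $\varphi\not\equiv0$ be analytic on $[0,1)$, and let
$\varphi=a(z)+b(z)\ln z$ near $t=1$, with $a,b$ analytic at $z=0$. Denote by $\nu(\varphi)$ the number of
its zeros in $[0,1)$, with multiplicities, and define its {\it order} at $t=1$ by
$$i(\varphi)=\min(2\,{\rm ord}\,b,\;2\,{\rm ord}\,a+1).$$
So the leading terms $\ln z,\,1,\,z\ln z,\,z,\ldots$ have orders $0,1,2,3,\ldots$ A non-zero $M\in\V$
vanishes at $t=0$ and is bounded, and we put
$$Z(M)=(\nu(M)-1)+(i(M)-1).$$

\head{Theorem 2.} {\it Every non-zero $M\in\V$ satisfies $Z(M)\le5$ and $Z(M)+Z(M^*)\le6$. If $Z(M)=5$,
then $Z(M^*)=0$.}

\vspace{2ex}
It is natural to ask whether the numbers five and six remain valid for all cubic systems close to the
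Hamiltonian one. They do not.

\head{Theorem 3.} {\it There are cubic $f,g$ with coefficients polynomial in $\varepsilon$ such that
$m\ge4$ and $m^*\ge4$ for all small $\varepsilon\neq0$. There are also such $f,g$ with $m\ge6$. In both
cases these cycles stay in compact subsets of the open annuli.}

\vspace{2ex}
The idea behind Theorem 2 is as follows. The derivatives of $M$ and $M^*$ are sums of six eigenfunctions
of the Legendre operator. We connect two copies of $[0,1]$, one for each nest, through three additional
points. The coupling is chosen so that all six functions extend to eigenfunctions of the resulting
string, and the highest of them changes sign at most seven times. By a theorem of Sturm's type the same
holds for every sum. One change of sign always falls between the two nests, which leaves six. The
iteration by which we prove this is the classical one of Sturm and Liouville, see \cite{BH}. Fitting a
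string of point masses to spectral data goes back to Stieltjes and Krein, see \cite{GK}.

\section{Calculation of the derivatives of $M(h)$ and $M^*(h)$.}

Consider the hypergeometric (Legendre) functions and the operator
$$F_k(t)=F\left(\tfrac12-\tfrac k4,\tfrac12+\tfrac k4;1;t\right),\qquad
L\varphi=-2\big(t(1-t)\varphi'\big)'+\tfrac38\varphi .$$
The hypergeometric equation reads
\begin{equation}\label{eig}
LF_k=\xi_kF_k,\qquad \xi_k=\tfrac18(k^2-1).
\end{equation}
Hence $F_1,F_2,\ldots$ are linearly independent. Note that $F_2=1$ and $F_6=1-2t$. Let $\F$ be the
six-dimensional space of the functions
$$\varphi=e+c,\qquad e\in{\rm span}\{F_1,F_3,F_5,F_7\},\quad c\in{\rm span}\{F_2,F_6\},$$
and put $\varphi^*=e-c$. The operator $L$ acts on $\F$ and commutes with this involution.

\head{Lemma 1.} {\it The map $M\mapsto\varphi=dM/dt$ is an isomorphism of $\V$ onto $\F$, and it sends
$M^*$ to $\varphi^*$. Moreover, $h^2I_0\notin\V$.}

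\head{Proof.} Put $x=\sqrt2\cos(\theta-\frac\pi4)$, $|\theta|<\frac\pi4$. Then $x^2-1=\sin2\theta$, and
$\delta(h)$ is given by $2y^2=t-\sin^22\theta$, $|\theta|\le\theta_0$, where $\sin2\theta_0=\sqrt t$. The
Chebyshev polynomial $T_k(x/\sqrt2)$ equals $\cos k(\theta-\frac\pi4)$. Since $y$ is even in $\theta$,
$$\int_{\delta(h)}y\,dT_k(x/\sqrt2)=\sqrt2\,k\sin\frac{k\pi}4
\int_{-\theta_0}^{\theta_0}\sqrt{t-\sin^22\theta}\,\cos k\theta\,d\theta .$$
Formula (I) of the Appendix now gives
\begin{equation}\label{cheb}
\frac d{dt}\int_{\delta(h)}y\,dT_k(x/\sqrt2)=\frac{\pi k}{2\sqrt2}\,\sin\frac{k\pi}4\;F_k(t).
\end{equation}
For $k=2$ we get $I_1=\pi\sqrt2\,t/4$, so the derivatives of $I_1,hI_1$ span the same space as $F_2,F_6$.
For odd $k$ we see that the derivatives of $I_0,I_2,\ldots,I_{k-1}$ span the same space as
$F_1,F_3,\ldots,F_k$. Next, integration of $d(x^{j+1}y^3)$ over $\delta(h)$ yields
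$$(j+7)I_{j+4}=4(j+1)hI_j+2(j+4)I_{j+2}.$$
With $j=0,2$ this shows that ${\rm span}\{I_0,I_2,I_4,I_6\}={\rm span}\{I_0,I_2,hI_0,hI_2\}$. As all
elements of $\V$ vanish at $t=0$, the first statement follows. With $j=4$ we obtain
$I_8\in\V+\mathbb{R}h^2I_0$. Since $F_9\notin\F$, we have $I_8\notin\V$, whence the second one. $\Box$

\vspace{2ex}
We rescale the basis of $\F$ as follows:
$$\Phi_k=\Gamma\left(\tfrac12-\tfrac k4\right)\Gamma\left(\tfrac12+\tfrac k4\right)F_k\quad(k=1,3,5,7),
\qquad\Phi_2=-\tfrac{15}8,\qquad\Phi_6=\tfrac{15}8(1-2t).$$
The function $\Phi_1$ is positive on $[0,1)$ and $L\Phi_1=0$. By formula (II) of the Appendix,
$\Phi_1\sim-\ln z$ as $t\to1$, every $\varphi\in\F$ has the form $a(z)+b(z)\ln z$, and
\begin{equation}\label{BW}
\varphi(t)=B(\varphi)\,\Phi_1(t)-W(\varphi)+o(1),\qquad t\to1.
\end{equation}
The values of the linear functionals $B$ and $W$, obtained from (II) and (III), are listed below. We
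{\it define} two more linear functionals $v,w$ on $\F$ by the last two rows.
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|cccc|cc}
 &\Phi_1&\Phi_3&\Phi_5&\Phi_7&\Phi_2&\Phi_6\\ \hline
\xi&0&1&3&6&\frac38&\frac{35}8\\
B&1&1&1&1&0&0\\
W&0&8&\frac83&\frac{48}5&\frac{15}8&\frac{15}8\\ \hline
v&1&\frac{21}5&-\frac79&-\frac7{25}&1&1\\
w&0&0&0&0&\frac57&-\frac73
\end{array}
\end{equation}
Put $\bar\varphi=-\varphi^*=c-e$. Then $B(\bar\varphi)=-B(\varphi)$ and $w(\bar\varphi)=w(\varphi)$.

\head{Lemma 2.} {\it For every $\varphi\in\F$,}
\begin{equation}\label{string}
\begin{array}{l}
B(L\varphi)=\frac12W(\varphi)+\frac{15}{16}\,[B(\varphi)-v(\varphi)],\\[2mm]
v(L\varphi)=\frac{21}{16}\,[v(\varphi)-B(\varphi)-w(\varphi)],\\[2mm]
w(L\varphi)=\frac{55}{16}\,w(\varphi)-\frac{35}{32}\,[v(\varphi)+v(\bar\varphi)].
\end{array}
\end{equation}

\head{Proof.} By linearity and (\ref{eig}), it suffices to substitute the six columns of (\ref{table}).
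This is done in (IV) of the Appendix. $\Box$

\section{The zeros in one nest.}

We shall use Descartes' rule for power series \cite[Part V]{PS}: the number of zeros in $(0,1)$ of a real
series converging for $|t|<1$, with multiplicities, is at most the number of sign changes of its
coefficients.

For $k=1,3,5,7$ the upper parameters of $F_k$ are, in some order, $-\frac54+p$ and $-\frac34+q$, with
integers $p,q\ge0$ and $p+q=3$. The ratio $(s+p)_n/(s)_n=(s+n)_p/(s)_p$ of Pochhammer symbols is a
polynomial in $n$ of degree $p$. Therefore the part $e$ of $\varphi\in\F$ has the expansion
\begin{equation}\label{taylor}
e(t)=\sum_{n\ge0}\kappa_nP(n)t^n,\qquad\kappa_n=\frac{(-\frac54)_n(-\frac34)_n}{(n!)^2},\qquad\deg P\le3,
\end{equation}
where the polynomial $P$ depends linearly on $\varphi$. (For two particular functions such a factorization
appears in \cite[Section 8]{ILY}.) Here $\kappa_0=1$, $\kappa_n<0$ for $n\ge2$, and $n^4\kappa_n$ has a
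finite negative limit.

The next statement extends the bound five of \cite[Proposition 5]{ILY} to the ends of the interval.

\head{Proposition 1.} {\it If $\varphi\in\F$ is not zero, then $\nu(\varphi)+i(\varphi)\le5$. The inequality
is strict if $e=0$.}

\head{Proof.} If $e=0$, then $\varphi$ is a polynomial of degree at most one, so $\nu\le1$ and $i\le3$. Let
$e\ne0$. We have $\varphi''=\sum_{n\ge2}n(n-1)\kappa_nP(n)t^{n-2}$. A zero of $\varphi''$ of multiplicity $r$
at $t=0$ gives the roots $2,\ldots,r+1$ of $P$, and each sign change of the remaining coefficients gives a
further root. Hence $\nu(\varphi'')\le\deg P$.

Write $\varphi=a(z)+b(z)\ln z$. If $d\le{\rm ord}\,b$, then $\varphi^{(d)}=O(\ln z)$. The Taylor
coefficients of $\varphi^{(d)}$ are asymptotic to a non-zero multiple of $n^{\deg P-4+d}$, so this forces
$\deg P\le3-d$. Thus we may take $d={\rm ord}\,b\le3$. Put $l=\min({\rm ord}\,a,d)$. If $d=3$, then $P$ is
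constant, all coefficients of $\varphi''$ have one sign, and $\varphi''(1)\ne0$. So $l\le2$ in all cases.

The first $l$ of the functions $\varphi,\varphi'$ vanish at $t=1$, and Rolle's theorem gives
$$\nu(\varphi)\le\nu(\varphi'')+2-l\le5-d-l.$$
Finally, $i(\varphi)=2d$ if $l=d$, and $i(\varphi)=2l+1$ if $l<d$. In both cases $i(\varphi)\le d+l$. $\Box$

\vspace{2ex}
The following two lemmas turn multiplicities into changes of sign. In both, $\varphi\in\F$ is non-zero and
$\tau\in(0,1)$ is such that $\varphi\varphi^*\ne0$ on $[\tau,1)$.

\head{Lemma 3.} {\it Arbitrarily close to $\varphi$ there is $\psi\in\F$ with $B(\psi)\ne0$ which has at
least $\nu(\varphi)$ zeros in $[0,\tau)$, with multiplicities, and changes sign at least $i(\varphi)$ times in
$(\tau,1)$.}

\head{Proof.} Let $U\subset\F$ consist of the functions vanishing at the zeros of $\varphi$ in $[0,1)$ with
at least the same multiplicities. Then $\dim U\ge6-\nu(\varphi)$. Eliminating leading terms at $t=1$, we
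find a basis of $U$ whose elements have distinct orders. By Proposition 1 these orders do not exceed
$5-\nu(\varphi)$, so each of $0,1,\ldots,5-\nu(\varphi)$ occurs.

Add to $\varphi$ successively small elements of $U$ of orders $i(\varphi)-1,\ldots,1,0$. Choose each with the
sign near $t=1$ opposite to that of the preceding sum, and so small that the earlier changes of sign
survive. Each step creates a new change of sign in $(\tau,1)$. The result has order $0$, that is,
$B\ne0$. $\Box$

\head{Lemma 4.} {\it There are $r\le5$ and arbitrarily small $\eta_1,\ldots,\eta_r>0$ such that the operator
$(1+\eta_rL)\cdots(1+\eta_1L)$ sends $\varphi$ and $\varphi^*$ to functions with at least $\nu(\varphi)$ and
$\nu(\varphi^*)$ simple zeros in $(0,\tau)$, respectively.}

\head{Proof.} Let $\varphi=A(t-t_0)^n+\ldots$, $A\ne0$, and let $\eta>0$ be small. If $t_0>0$ and $n=1$, the
zero persists. If $t_0>0$ and $n\ge2$, then $(1+\eta L)\varphi=(t-t_0)^{n-2}\chi_\eta(t)$, where
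$$\chi_0=A(t-t_0)^2+\ldots,\qquad\chi_\eta(t_0)=-2\eta n(n-1)t_0(1-t_0)A.$$
So two simple zeros split off, one on each side, and the multiplicity at $t_0$ drops by two. If $t_0=0$,
then $(1+\eta L)\varphi=t^{n-1}\chi_\eta(t)$, where $\chi_0=At+\ldots$ and $\chi_\eta(0)=-2\eta n^2A$. So one
simple positive zero splits off, and the multiplicity at $0$ drops by one. This applies at once to all
zeros of $\varphi$ and $\varphi^*$. It remains to repeat the step at most five times. $\Box$

\section{The sign changes on both nests.}

Let $X$ be the linearly ordered set formed by the segment $[0,1]$, followed by three points $p_1,p_2,p_3$,
followed by a second copy of $[0,1]$ traversed from $1$ to $0$. To $\varphi\in\F$ we assign the function
$u_\varphi$ on $X$ given on these five parts by
\begin{equation}\label{u}
\frac{\varphi}{\Phi_1},\qquad v(\varphi),\qquad w(\varphi),\qquad v(\bar\varphi),\qquad
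\frac{\bar\varphi}{\Phi_1}.
\end{equation}
By (\ref{BW}) it extends continuously to the two copies of $t=1$, with values $B(\varphi)$ and
$-B(\varphi)$. Reversing the order of $X$ turns $u_\varphi$ into $u_{\bar\varphi}$.

Let $S(\varphi)$ be the number of sign changes of $u_\varphi$, that is, the largest $n$ for which there are
points $x_0<\ldots<x_n$ of $X$ with $u_\varphi(x_{j-1})u_\varphi(x_j)<0$ for $1\le j\le n$. Define
$S_\tau(\varphi)$ in the same way on the part $X_\tau$ of $X$ between the two copies of $\tau\in(0,1)$, ends
included.

\head{Lemma 5.} {\it Let $0<\eta\le\frac12$ and $\varphi_1=(1+\eta L)\varphi$. Then
$S(\varphi_1)\ge S(\varphi)$. If $\varphi(\tau)\varphi_1(\tau)>0$ and $\varphi^*(\tau)\varphi_1^*(\tau)>0$, then
also $S_\tau(\varphi_1)\ge S_\tau(\varphi)$.}

\head{Proof.} Let $u=u_\varphi$ alternate in sign at $x_0<\ldots<x_n$. Let $J_j$ be the largest interval of
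the ordered set $X$ which contains $x_j$ and on which $u(x_j)u>0$. These intervals are disjoint and follow
one another. It suffices to find in each of them a point where $u_{\varphi_1}$ has the sign of $u$.

Suppose that $u>0$ on $J_j$; otherwise replace $\varphi$ by $-\varphi$. By continuity on the two segments,
$u$ attains its maximum over $J_j$ at some $p\in J_j$. If $p$ lies in a segment, it is a local maximum on
that segment. If $p'$ is an immediate neighbour of $p$ in $X$, then $u(p')\le u(p)$, because either
$p'\in J_j$ or $u(p')\le0$. We claim that
\begin{equation}\label{max}
u_{L\varphi}(p)\ge-\tfrac{21}{16}\,u(p).
\end{equation}
By symmetry we may assume $p\le p_2$. There are four cases.

(a) $p\in[0,1)$. Since $L\Phi_1=0$, on this interval
$$u_{L\varphi}=-2t(1-t)u''-2\left[1-2t+2t(1-t)\Phi_1'/\Phi_1\right]u'.$$
If $p>0$, then $u'(p)=0$ and $u''(p)\le0$. If $p=0$, then $u'(0)\le0$. Either way $u_{L\varphi}(p)\ge0$.

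(b) $p=1$. By (\ref{BW}), $u=B(\varphi)-(W(\varphi)+o(1))/\Phi_1$ near $p$, so $W(\varphi)\ge0$. Also
$B(\varphi)\ge v(\varphi)$. The first identity in (\ref{string}) gives $u_{L\varphi}(p)\ge0$.

(c) $p=p_1$. Here $B(\varphi)\le v(\varphi)$ and $w(\varphi)\le v(\varphi)$. The second identity gives
(\ref{max}).

(d) $p=p_2$. Here $v(\varphi)\le w(\varphi)$ and $v(\bar\varphi)\le w(\varphi)$. The third identity gives
$u_{L\varphi}(p)\ge\frac54u(p)$.

By (\ref{max}), $u_{\varphi_1}(p)\ge(1-\frac{21}{32})u(p)>0$, which proves the first statement. For the second,
form the intervals $J_j$ in $X_\tau$. If $J_j$ contains an end of $X_\tau$, that end is the required point by
assumption. Otherwise the argument above applies. $\Box$

\head{Proposition 2.} {\it $S(\varphi)\le7$ for every non-zero $\varphi\in\F$.}

\head{Proof.} First let $\varphi$ be close to $\Phi_7$. The Taylor coefficients of
$F_7=F(-\frac54,\frac94;1;t)$ are positive from $t^2$ on, so $F_7''>0$. Hence $\Phi_7/\Phi_1$ has at most two
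zeros in $(0,1)$, with multiplicities, and it does not vanish at $t=0$ or $t=1$. Consequently $u_\varphi$ has
at most two zeros on each segment. At the five consecutive points $1,p_1,p_2,p_3,1$ its values are close to
$$1,\quad-\tfrac7{25},\quad0,\quad\tfrac7{25},\quad-1.$$
This gives three changes of sign, whatever the sign of the middle value. So $S(\varphi)\le2+3+2$.

Now let the coefficient of $\Phi_7$ in $\varphi$ be non-zero; we may take it equal to $1$. The eigenvalues of
$1+\frac12L$ on $\F$ are positive, and the largest one, $4$, belongs to $\Phi_7$ alone. Hence
$4^{-n}(1+\frac12L)^n\varphi\to\Phi_7$, and $S(\varphi)\le7$ by Lemma 5. The remaining $\varphi$ are limits of
those already treated, and changes of sign survive small perturbations. $\Box$

\section{The total number of zeros of $M(h)$ and $M^*(h)$.}

\head{Proposition 3.} {\it Let $\varphi\in\F$ be non-zero. Then:}

\vspace{1ex}\noindent
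(i) $\nu(\varphi)+i(\varphi)+\nu(\varphi^*)\le6$.

\vspace{1ex}\noindent
(ii) {\it If $\nu(\varphi)+i(\varphi)=5$, then $\nu(\varphi^*)=0$.}

\head{Proof.} (i) Fix $\tau$ with $\varphi\varphi^*\ne0$ on $[\tau,1)$. Take
$\eta_1,\ldots,\eta_r\le\frac12$ from Lemma 4 and put $\Lambda_0=1$, $\Lambda_j=(1+\eta_jL)\Lambda_{j-1}$. If the
$\eta_j$ are small, then $\psi=\varphi$ has the following two properties.

1) For $0\le j\le r$, the numbers $(\Lambda_j\psi)(\tau)$ and $(\Lambda_j\psi^*)(\tau)$ have the signs of
$\varphi(\tau)$ and $\varphi^*(\tau)$, respectively.

2) The functions $\Lambda_r\psi$ and $\Lambda_r\psi^*$ change sign in $(0,\tau)$ at least $\nu(\varphi)$ and
$\nu(\varphi^*)$ times, respectively.

With the $\eta_j$ now fixed, both properties hold for all $\psi$ near $\varphi$. Choose such a $\psi$ as in
Lemma 3. Then $u_\psi$ changes sign at least $i(\varphi)$ times in the first copy of $(\tau,1)$. It changes
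sign again between the two copies of $1$, where its values are $\pm B(\psi)\ne0$. Thus
$S_\tau(\psi)\ge i(\varphi)+1$. By 1) and Lemma 5, $S_\tau(\Lambda_r\psi)\ge i(\varphi)+1$ as well. Together
with 2) and Proposition 2 this gives
$$\nu(\varphi)+(i(\varphi)+1)+\nu(\varphi^*)\le S(\Lambda_r\psi)\le7.$$

(ii) Consider first $\psi\in\F$ with five simple zeros in $(0,1)$, and let $P$ be its polynomial in
(\ref{taylor}). The sequence
$$\psi(0),\quad\psi'(0),\quad\kappa_2P(2),\quad\kappa_3P(3),\quad\ldots$$
has at least five sign changes, and at most three of them occur from the third term on. Hence $P$ is a
cubic with three roots in $(2,\infty)$, and the first three terms are non-zero and alternate. Assume
$\psi(0)>0$. Then $P(2)<0$. So $P$ is negative and increasing on $[0,2]$, and its leading coefficient is
positive. It follows that $\psi^*(0)=2P(0)-\psi(0)<0$ and
\begin{equation}\label{P}
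|\psi^*(0)|\ge2\max_{[0,2]}|P|.
\end{equation}
Also $n\kappa_nP(n)$ has a negative limit, so $\psi^*(t)\to-\infty$ as $t\to1$. Thus $\nu(\psi^*)$ is even. It
is at most one by (i), so $\psi^*$ has no zeros. This conclusion and (\ref{P}) are unchanged if $\psi$ is
replaced by $-\psi$.

Now let $\nu(\varphi)+i(\varphi)=5$. Applying Lemma 3 and then Lemma 4, we see that $\varphi$ is a limit of
such functions $\psi$. Therefore $\varphi^*$ does not change sign in $(0,1)$, and (\ref{P}) holds for
$\varphi$. Its polynomial $P$ is not zero, by the last statement of Proposition 1, so $\varphi^*(0)\ne0$.
Hence $\nu(\varphi^*)$ is even, and it is at most one by (i). $\Box$

\vspace{2ex}
We recall from \cite[Section 6]{ILY} that $I_0''>0>I_2''$ on $[-\frac14,0)$, and that
\begin{equation}\label{values}
\begin{array}{c}
I_0/I_1=1+\frac3{32}t+O(t^2),\qquad I_2/I_1=1-\frac1{32}t+O(t^2),\\[2mm]
(I_0,I_1,I_2)|_{h=0}=\left(\frac43,\,\frac{\pi\sqrt2}4,\,\frac{16}{15}\right).
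\end{array}
\end{equation}
By (\ref{cheb}), $dI_0/dh=\Phi_1\sim-\ln|h|$ as $h\to0$, while $dI_2/dh=\frac12(\Phi_1-\Phi_3)$ has a finite
limit.

\head{Proof of Theorem 2.} Let $\varphi=dM/dt$. By Rolle's theorem, $\nu(M)-1\le\nu(\varphi)$. If $M$ does not
vanish at $t=1$, then $i(M)=1$. If it does, then $\nu(M)\le\nu(\varphi)$ and $i(M)=i(\varphi)+2$. Hence
\begin{equation}\label{rolle}
Z(M)\le\nu(\varphi)+i(\varphi)\quad\mbox{always},\qquad Z(M)\le\nu(\varphi)\quad\mbox{if }\,i(M)\le2.
\end{equation}
Proposition 1 gives $Z(M)\le5$. If $Z(M)=5$, then $\nu(\varphi^*)=0$ by Proposition 3 (ii). So $M^*$ is
strictly monotone with a simple zero at $t=0$, which means that $Z(M^*)=0$.

If $i(M^*)\le2$, the inequality $Z(M)+Z(M^*)\le6$ follows from (\ref{rolle}) and Proposition 3 (i). The case
$i(M)\le2$ is symmetric. In the remaining case both functions vanish at $h=0$ and have bounded
derivatives. The latter gives $\alpha_0=0$, and then the former gives $\beta_0=\gamma_0=0$. Thus
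$$M=hN,\quad N=\alpha_1I_0+\beta_1I_1+\gamma_1I_2,\qquad Z(M)=Z(N)+2,\quad Z(M^*)=Z(N^*)+2.$$
If $\alpha_1\gamma_1<0$, then $N''$ has no zeros and $i(N')=0$. So $Z(N)\le1$ by (\ref{rolle}), likewise
$Z(N^*)\le1$, and the sum is at most six. If $\alpha_1\gamma_1\ge0$, then in one of $N,N^*$, say in $N^*$, all
non-zero coefficients have the same sign. Then $Z(N^*)=0$ and $Z(M^*)=2$. By the part already proved,
$Z(M)\le4$. $\Box$

\section{The possible distributions of limit cycles.}

For the cycles which tend to a homoclinic loop, and only for them, we use Roussarie's theorem
(\cite{R1}, \cite[Chapter 5]{R2}; see also \cite{LLZ}).

\head{Theorem B.} {\it Let an analytic Hamiltonian system have a period annulus bounded by a homoclinic
loop of a hyperbolic saddle at the level $h=0$. Let
$$M_k(h)=c_0+c_1h\ln|h|+c_2h+c_3h^2\ln|h|+\ldots$$
be the first non-zero Melnikov function of an analytic one-parameter deformation. If $c_j$ is its first
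non-zero coefficient, then at most $j$ limit cycles bifurcate from the loop.}

\head{Proof of Theorem 1 (i).} Suppose first that the system has two centers. By analyticity, the maximal
period annulus of a center cannot be bounded by a closed orbit. So a limit cycle around it would enclose
another singular point, and $m=m^*=0$.

Otherwise let $(M,M^*)$ be the first non-zero pair given by Theorem A. As $\varepsilon\to0$, closed orbits in
$D$ can accumulate only on a center, an oval, one of the two homoclinic loops, or the whole eight-loop.
Those close to an exterior oval or to the whole eight-loop wind around both centers. Hence the cycles
counted by $m$ accumulate on $C$, on ovals $\delta(h)$, or on the right loop.

The number of cycles tending to $\delta(h)$ is at most the multiplicity of $h$ as a zero of $M$. Let $M$
vanish to order $n$ at $h=-\frac14$. Take a coordinate $\rho$ on a line through the focus, vanishing at the
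focus. The displacement in $\rho$, divided by $\varepsilon^k$, is analytic in $(\rho,\varepsilon)$, and for
$\varepsilon=0$ it has a zero of order $2n-1$ at $\rho=0$. The focus accounts for one zero and each small
cycle for two, so at most $n-1$ cycles tend to $C$. These bounds include multiplicities and add up to
$\nu(M)-1$. By Theorem B, at most $i(M)-1$ cycles tend to the loop. Therefore
\begin{equation}\label{mZ}
m\le Z(M),\qquad m^*\le Z(M^*),
\end{equation}
and the statement follows from Theorem 2. $\Box$

\head{Proof of Theorem 1 (ii).} A simple zero of $M_2$ in $\Sigma$ produces a hyperbolic limit cycle. By
Theorem A and (\ref{mZ}), it suffices to find $M\in\V$ such that $M$ and $M^*$ have $m$ and $m^*$ simple zeros
in $\Sigma$, with $Z(M)=m$ and $Z(M^*)=m^*$. We may exchange $M$ and $M^*$.

Since $\dim\V=6$, some non-zero $M$ vanishes at five given points of $\Sigma$. By Theorem 2 it yields
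$(5,0)$.

For the other pairs we start from one of the following functions $N$. By (\ref{values}), in each case $N$
and $N^*$ are positive at $h=0$ and have simple zeros at $h=-\frac14$.

(a) $N=I_0$. Neither $N$ nor $N^*$ vanishes in $\Sigma$.

(b) $N=N^*=10I_0-11I_2$. It is strictly convex and negative near $h=-\frac14$. So it has exactly one zero in
$\Sigma$, which is simple.

(c) $N=I_0+4I_2-(5-\eta)I_1$, with small $\eta>0$. Positivity at $h=0$ follows from
$\frac{28}5>\frac{5\pi\sqrt2}4=5.55\ldots$ As $N/I_1=\eta-\frac1{32}t+O(t^2)$, there are at least two
distinct zeros of $N$ in $\Sigma$, while $N^*>0$. Since $Z(hN^*)=2$, Theorem 2 gives $Z(hN)\le4$. So there are
exactly two, and they are simple.

Let $r,r^*\in\{0,1,2\}$. We perturb $M=hN$ so that $M$ and $M^*$ acquire exactly $r$ and $r^*$ new simple
zeros near $h=0$. Below, primes and arguments refer to $h$. Put
$$G=I_2/I_2(0)+I_1/I_1(0),\qquad E=E^*=5I_2-4I_0.$$
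The functions $G,G^*$ are $C^1$ up to $h=0$, with $G(0)=2$ and $G^*(0)=0$. The function $E=4h\ln|h|+O(h)$ is
positive for small $h<0$. We make three perturbations, each much smaller than the preceding one.

1) If $r=0$, add to $M$ a negative multiple of $G$. If $r^*=0$, add to $M$ a negative multiple of $G^*$. No
zeros appear. A function which is to receive no new zeros is now negative at $h=0$, and the later steps
do not change its number of zeros. A function which is to receive new zeros still has the form
$R=Ah+O(h^2\ln|h|)$ with $A>0$.

2) Add a positive multiple of $E$. The ratio $R/E$ tends to zero from below as $h\to0$, and
$R'E-RE'\sim-4Ah$. So each such $R$ acquires exactly one zero, which is simple. The new function still
vanishes at $h=0$, and its derivative tends to $-\infty$ there.

3) Add multiples of $G$ and $G^*$ so that the value at $h=0$ becomes positive if one new zero is wanted,
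and negative if two are wanted. By monotonicity near $h=0$, this creates no zero in the first case and
exactly one simple zero in the second.

The resulting functions do not vanish at $h=0$ and have simple zeros at $h=-\frac14$, so $Z$ counts only
their zeros in $\Sigma$. We have obtained all pairs $(r,r^*)$, $(1+r,1+r^*)$ and $(2+r,r^*)$. With $(5,0)$
and the mirror images, these are all the pairs bounded by (\ref{list}). $\Box$

\section{The perturbations which are nonlinear in $\varepsilon$.}

\head{Proof of Theorem 3.} Put $H_\varepsilon=H+\frac14\varepsilon y^4$ and $\Delta=1+\varepsilon y^2$. Let
$$Q=q_0(x^2-1)y+(q_1+q_2x)y^3,\qquad R=(r_0+r_1x+r_2x^2)y+r_3y^3,$$
where $q_j,r_j$ are polynomials in $1/\varepsilon$ of degree at most two. Consider the system
\begin{equation}\label{nonlin}
\dot x=K_y,\quad\dot y=-K_x+\varepsilon^6G,\qquad K=H_\varepsilon+\varepsilon^5Q,\quad
G=\tfrac12(2+x)y^2+\varepsilon^5R.
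\end{equation}
It has the form (\ref{sys}), with $f,g$ cubic in $x,y$ and polynomial in $\varepsilon$. All estimates below
hold in either nest, uniformly for $h$ in a compact subset of $\Sigma$.

The displacement, measured by the values of $K$, equals
$\varepsilon^6\int_{K=h}G\,dx+O(\varepsilon^{12})$. This integral is analytic in $h$, in the coefficient of
$y^4$, and in the coefficients of $\varepsilon^5Q$ and $\varepsilon^5R$, which are $O(\varepsilon^3)$. For
$Q=R=0$ it vanishes, by symmetry in $y$. Since $\partial_yH_\varepsilon=y\Delta$, the first variation of
$\frac12y^2$ on the level curve, for fixed $x$, is $-\varepsilon^5Q/\Delta$. Hence the displacement equals
\begin{equation}\label{disp}
\varepsilon^{11}\int_{H_\varepsilon=h}\left[R-\frac{(2+x)Q}{\Delta}\right]dx+O(\varepsilon^{12}).
\end{equation}

Let us see which integrands can be obtained in (\ref{disp}). On $\{H_\varepsilon=h\}$ the form
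$(x^3-x)y\,dx/\Delta=-y^2dy$ is exact. Therefore the term with $q_0$ may be replaced by
$$-2q_0\frac{(x^2-1)y}{\Delta}=-2q_0(x^2-1)y+2\varepsilon q_0\frac{(x^2-1)y^3}{\Delta},$$
and the first summand can be cancelled by $R$. The polynomials $x^2-1$, $2+x$, $x(2+x)$ span all polynomials
of degree at most two. So $y^3/\Delta$, $xy^3/\Delta$ and $x^2y^3/\Delta$ are obtained with $q_j,r_j$ of degree
at most one in $1/\varepsilon$. Then $y^5/\Delta=(y^3-y^3/\Delta)/\varepsilon$ is obtained with $q_j,r_j$ of
degree at most two. Consequently, for any real linear combination $\Omega$ of the monomials
\begin{equation}\label{seven}
y,\quad x^2y,\quad y^3,\quad x^2y^3,\quad y^5,\qquad xy,\quad xy^3,
\end{equation}
there is a system (\ref{nonlin}) whose displacement maps are
$$\varepsilon^{11}\int_{\delta(h)}\Omega\,dx+O(\varepsilon^{12}),\qquad
\varepsilon^{11}\int_{\delta^*(h)}\Omega\,dx+O(\varepsilon^{12}).$$

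By (V) of the Appendix, the integrals of the monomials (\ref{seven}) over $\delta(h)$ span
$\V+\mathbb{R}h^2I_0$. By Lemma 1 they are linearly independent. For any $n$ linearly independent functions
on $\Sigma$ there are $n$ points at which the matrix of their values is invertible, so some combination
alternates in sign at these points. With all seven monomials we get a displacement map which changes
sign at least six times. The first five monomials are even in $x$ and have equal integrals over
$\delta(h)$ and $\delta^*(h)$. With them we get at least four changes of sign in each nest. The displacement
maps are analytic, so each change of sign yields a limit cycle. $\Box$

\vspace{2ex}
Theorem 3 gives lower bounds only. The exact cyclicity for cubic families with arbitrary analytic
dependence on $\varepsilon$ is not determined here.

\section{Appendix}

Below are the classical formulas and the elementary computations referred to in the text.

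\vspace{1ex}\noindent
(I) The Mehler--Dirichlet integral \cite[14.12.1]{DLMF} for the Legendre function of degree
$\frac k4-\frac12$ at $\cos4\theta_0=1-2t$ can be written as
$$\int_{-\theta_0}^{\theta_0}\frac{\cos k\theta\,d\theta}{\sqrt{t-\sin^22\theta}}=\frac\pi2F_k(t).$$

\noindent
(II) Let $\Psi=\Gamma'/\Gamma$, $p+q=1$, $p\notin\mathbb{Z}$. By \cite[15.3.10]{AS},
$$\Gamma(p)\Gamma(q)F(p,q;1;t)=\sum_{n\ge0}\frac{(p)_n(q)_n}{(n!)^2}
\left[2\Psi(n+1)-\Psi(p+n)-\Psi(q+n)-\ln z\right]z^n.$$

\noindent
(III) For odd $k$, (II) gives $B(\Phi_k)=1$ and
$W(\Phi_k)=\Psi(\frac12-\frac k4)+\Psi(\frac12+\frac k4)-\Psi(\frac14)-\Psi(\frac34)$. From
$\Psi(s+1)=\Psi(s)+1/s$ we get
$$\textstyle W(\Phi_3)=4+4,\qquad W(\Phi_5)=\frac43+\frac43,\qquad W(\Phi_7)=W(\Phi_3)+\frac45+\frac45.$$

\noindent
(IV) For $\Phi_1$ all three identities (\ref{string}) read $0=0$, and so does the third one for
$\Phi_3,\Phi_5,\Phi_7$. The remaining ones are
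$$\renewcommand{\arraystretch}{1.5}
\begin{array}{llll}
\Phi_3:&1=4-\frac{15}{16}\cdot\frac{16}5,&\frac{21}5=\frac{21}{16}\cdot\frac{16}5;&\\
\Phi_5:&3=\frac43+\frac{15}{16}\cdot\frac{16}9,&-3\cdot\frac79=-\frac{21}{16}\cdot\frac{16}9;&\\
\Phi_7:&6=\frac{24}5+\frac{15}{16}\cdot\frac{32}{25},&-6\cdot\frac7{25}=-\frac{21}{16}\cdot\frac{32}{25};&\\
\Phi_2:&0=\frac{15}{16}-\frac{15}{16},&\frac38=\frac{21}{16}\cdot\frac27,&
\frac38\cdot\frac57=\frac{55}{16}\cdot\frac57-\frac{35}{16};\\
\Phi_6:&0=\frac{15}{16}-\frac{15}{16},&\frac{35}8=\frac{21}{16}\cdot\frac{10}3,&
-\frac{35}8\cdot\frac73=-\frac{55}{16}\cdot\frac73-\frac{35}{16}.
\end{array}$$

\noindent
(V) Put $I_{jl}=\int_{\delta(h)}x^jy^ldx$. By \cite[Appendix]{ILY},
$$\textstyle I_{03}=\frac{12}7hI_0+\frac37I_2,\qquad I_{13}=\frac38(1+4h)I_1,\qquad
I_{23}=\frac4{21}hI_0+(\frac8{21}+\frac43h)I_2.$$
Integration by parts gives $I_{05}=5(I_{43}-I_{23})$. Substituting $x^4=4h+2x^2-2y^2$, we obtain
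$$11I_{05}=20hI_{03}+5I_{23}.$$

\end{document}
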